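\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\GG{G}
\def\d{\mathrm{d}}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}

\begin{document}

\title{Obstructions to coassociative torus fibrations\\ of compact $\GG_2$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\GG_2$ version of the SYZ conjecture calls for fibrations by coassociative 4-tori. We prove that no compact manifold with holonomy $\GG_2$ has such a fibration with isolated singularities, provided that the fibration is either a smooth map or conically singular over a graph. In the smooth case nothing is assumed about the type of the singularities or the discriminant. The smooth fibres are always K3 surfaces, and a Hodge index theorem embeds $H^2$ of the 7-manifold in $H^2(K3)$ as a negative semidefinite subspace. In particular $b^2\leq 19$. We then construct a simply connected $\GG_2$ manifold with $b^2=7$ which has no fibration of either kind for any closed $\GG_2$-structure. For an open set of its holonomy $\GG_2$ metrics, the volume of a coassociative 4-fold outside a small fixed region is almost exactly $-(\chi+3\sigma)/48$. These metrics have no coassociative torus fibration, whatever singularities are allowed.
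\end{abstract}

\section{Introduction}\label{sec:intro}

Two kinds of coassociative fibration are expected to play a role in the geometry of compact $\GG_2$ manifolds. Fibrations by 4-tori are the analogue of the special Lagrangian fibrations of Strominger--Yau--Zaslow \cite{SYZ}, and they are the proposed mechanism for mirror symmetry of $\GG_2$ manifolds \cite{Ach,BDZ,GYZ,LL}. Fibrations by K3 surfaces underlie the duality with the heterotic string \cite{GYZ} and Donaldson's programme of adiabatic limits \cite{Don}. Baraglia \cite{Bar} showed that if the holonomy is all of $\GG_2$ then singular fibres cannot be avoided.

The best understood singularities are isolated ones. They have a deformation theory when they are conical \cite{Lot}, they are the singularities of Kovalev--Lefschetz fibrations \cite{Don,Kov}, and they occur in the explicit fibrations of the Bryant--Salamon manifolds found by Karigiannis--Lotay \cite{KL}. It is natural to ask which compact $\GG_2$ manifolds have fibrations with isolated singularities, and whether the fibres can be tori.

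In this paper we prove the following. Here $M$ is a compact 7-manifold with finite fundamental group, as is the case when the holonomy is $\GG_2$. The terms \emph{smooth} and \emph{conical} are explained in Definition~\ref{dfn:fibration}.
\begin{itemize}
\item For any closed $\GG_2$-structure on $M$, a smooth or conical coassociative fibration with isolated singularities has K3 fibres. \emph{Torus fibrations of this kind do not exist.}
\item If such a fibration exists then $H^2(M)$ injects into $H^2(K3)$, and its image is negative semidefinite. Hence $b^2(M)\leq 19$, a bound which some of Joyce's manifolds violate.
\item There is a simply connected $M$ with holonomy $\GG_2$ and $(b^2,b^3)=(7,14)$ which has no such fibration for any closed $\GG_2$-structure. For an open set of holonomy $\GG_2$ metrics on it, all coassociative tori lie in a region of small volume. This last statement involves no hypothesis on singular fibres.
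\end{itemize}

\textbf{Summary of results and organization of the paper.} After some preliminaries in \S\ref{sec:prelim}, we study the singular fibres in \S\ref{sec:singular}. The main observation is that the rank of a smooth coassociative fibration at a critical point is strongly constrained by the cross product. Rank two does not occur. Near a point of rank one the fibres are pseudoholomorphic, so the Milnor fibres have the topology of Stein surfaces. Points of rank zero may be complicated, but their image is too small to affect the topology.

In \S\ref{sec:topology} we deduce the first two statements above (Theorem~\ref{thm:main}). The local results force the monodromy on $H_1$ of the fibre to be trivial, and this excludes tori. The Hodge index theorem comes from a closed 1-form on the base, which extends smoothly across the discriminant.

In \S\ref{sec:kummer} we prove the third statement (Theorem~\ref{thm:example}). The manifold is a generalized Kummer construction, arranged so that its first Pontryagin class is a negative multiple of the class of the flat 4-form.

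\textbf{Links to related work.} Gukov--Yau--Zaslow \cite{GYZ} and Baraglia \cite{Bar} expected the discriminant to have codimension two. We prove this for smooth fibrations with isolated singularities, in the spirit of Gross's work on smooth special Lagrangian fibrations \cite{Gro}. On physical grounds, \cite{GYZ} also suggests the bound $b^2\leq 16$ for K3 fibred manifolds with a purely geometric heterotic dual.

Over the regular values, the 1-form of \S\ref{sub:hodge} is a component of the derivative of the period map of \cite{Bar,Don}. The Morse theory in \S\ref{sub:rankone} is the argument of Andreotti--Frankel \cite{AF}. The use of $p_1$ in \S\ref{sec:kummer} is modelled on the use of $c_2$ to detect abelian fibrations of Calabi--Yau 3-folds \cite{Ogu}.

Coassociative torus fibrations for closed $\GG_2$-structures appear in \cite{Gol} and \cite{FFKM}; in the latter the singular fibres are singular along 2-tori. Gutwein \cite{Gut} constructed small coassociatives near the exceptional set of Kummer constructions, and these show why some exceptional region is to be expected in Theorem~\ref{thm:example}.

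\textbf{Coassociative fibrations.} We use the following definition. In contrast to \cite{KL}, distinct fibres are required to be disjoint.

\begin{dfn}\label{dfn:fibration}
Let $M$ be a compact connected 7-manifold with a closed $\GG_2$-structure. A \emph{coassociative fibration with isolated singularities} consists of
\begin{itemize}
\item a continuous surjection $\pi:M\to B$ onto a closed smooth 3-manifold, with connected fibres $N_b$, and
\item a closed set $C\subset M$ meeting each fibre in a finite set,
\end{itemize}
such that $\pi$ is a smooth submersion on $M\setminus C$ whose fibres $N_b^\circ=N_b\setminus C$ are coassociative. The \emph{discriminant} is $\Delta=\pi(C)$, and the fibres over $B\setminus\Delta$ are the \emph{smooth fibres}.

The fibration is \emph{smooth} if $\pi$ is $C^\infty$ on all of $M$ and $C$ is its critical set.

The fibration is \emph{conical} if $\Delta$ is a finite graph with smooth edges and the following holds for $b$ in the interior of an edge. The fibre $N_b$ is conically singular with connected links, and the normal lift to $N_b^\circ$ of a tangent vector to $\Delta$ is bounded.
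\end{dfn}

Kovalev--Lefschetz fibrations, as defined in \cite{Don}, are smooth in this sense. The conical case is included because perturbation arguments need not give smoothness of $\pi$ at the singular points. The boundedness condition says that the singular fibres move with finite speed along $\Delta$. The cones are arbitrary, and nothing is required at the vertices.

\textbf{What is not proved.} We do not decide whether some compact holonomy $\GG_2$ manifold has a torus fibration with non-isolated singularities. Nor do we treat non-smooth fibrations with a discriminant of codimension one, like Joyce's special Lagrangian models \cite{J03}. Theorem~\ref{thm:example} excludes both possibilities only on an open set of metrics on one manifold, and it does not exclude K3 fibrations of these types.

\section{Preliminaries}\label{sec:prelim}

Homology and cohomology have real coefficients unless we say otherwise. We write $\cH^s$ for $s$-dimensional Hausdorff measure.

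\subsection{Coassociative 4-folds}

Let $\varphi$ be a $\GG_2$-structure, with metric $g$, cross product $\times$ and dual 4-form $\psi$. A 4-plane $V$ is \emph{coassociative} if $\varphi|_V=0$, and it is then oriented so that $\psi|_V$ is its volume form. We use the orientation convention of \cite{J00}. Then $n\mapsto (n\lrcorner\varphi)|_V$ identifies $V^\perp$ with $\Lambda^2_+V^*$, and multiplies lengths by $\sqrt2$. Moreover \cite{HL},
\begin{equation}\label{eq:cross}
V^\perp\times V^\perp\subset V^\perp,\qquad V^\perp\times V\subset V.
\end{equation}

The mean curvature of a coassociative 4-fold is bounded by a constant times $|\d\psi|$, by the first variation formula and the fact that $\psi$ has comass one. In particular, coassociatives are minimal when $\varphi$ is torsion-free.

Let $N\to M$ be a compact immersed coassociative, with Euler characteristic $\chi$ and signature $\sigma$. Since $TM|_N\cong TN\oplus\Lambda^2_+T^*N$, we have
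\begin{equation}\label{eq:p1}
p_1(M)[N]=3\sigma+(2\chi+3\sigma)=2(\chi+3\sigma).
\end{equation}

\subsection{Hypersymplectic geometry on the fibres}

Let $\pi$ be as in Definition~\ref{dfn:fibration}. For $v\in T_bB$, let $\tilde v$ be its normal lift along $N_b^\circ$ and set
\[
\omega_v=(\tilde v\lrcorner\varphi)|_{N_b^\circ}.
\]
This form is self-dual, and it vanishes nowhere if $v\neq0$. It is closed, because $\d\varphi=0$ and $\varphi$ vanishes on all the fibres. Thus a basis of $T_bB$ gives a hypersymplectic triple on $N_b^\circ$.

\begin{thm}[\cite{OAI}]\label{thm:hyper}
A closed connected 4-manifold with a hypersymplectic triple admits a hyperk\"ahler triple. Hence it is diffeomorphic to a K3 surface or to $T^4$.
\end{thm}

In both cases $b^2_+=3$. So for $b\notin\Delta$, the map $v\mapsto[\omega_v]$ is an isomorphism from $T_bB$ to the self-dual part $H^+(N_b)$ of $H^2(N_b)$.

For smooth fibrations, our arguments use only the Betti numbers of the fibre and the evenness of its intersection form. These were already known from Bauer \cite{Bau} and Li \cite{Li}, and Theorem~\ref{thm:hyper} serves only to name the diffeomorphism type.

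\subsection{The fibration away from the singular points}\label{sub:product}

Fix $b_0\in B$. Let $U$ be the union of the closed geodesic balls of small radius $\epsilon$ about the points of $C\cap N_{b_0}$. For almost every $\epsilon$, the boundary of $U$ is transverse to $N_{b_0}^\circ$. Set $O=N_{b_0}\setminus\operatorname{int}U$.

Since $\pi$ is proper and $C$ is closed, Ehresmann's theorem gives a ball $W$ about $b_0$ such that
\begin{equation}\label{eq:product}
C\cap\pi^{-1}(W)\subset\operatorname{int}U,\qquad \pi^{-1}(W)\setminus\operatorname{int}U\cong O\times W\quad\text{over $W$}.
\end{equation}
We call $(U,W,O)$ a \emph{product neighbourhood} of $b_0$, and we regard $O$ as a subset of each fibre over $W$.

\begin{lem}\label{lem:regular}
If $\pi$ is smooth or conical, then $N_{b_0}^\circ\neq\emptyset$ for every $b_0$. Thus for small $\epsilon$ the set $O$ has non-empty interior, and $\pi$ has a section over $W$ which avoids $C$.
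\end{lem}

\begin{proof}
Otherwise $N_{b_0}$ is finite and connected, so it is a point $p$. The set $B\setminus\Delta$ is dense, by Sard's theorem in the smooth case. Hence there are compact coassociatives in arbitrarily small balls about $p$. Their mean curvature is uniformly bounded, so the squared distance from $p$ is strictly subharmonic on them. This is impossible at a maximum.
\end{proof}

\section{The singular fibres}\label{sec:singular}

In this section we describe the discriminant and the way in which smooth fibres degenerate. We say that $b_0\in B$ is \emph{mild} if
\begin{itemize}
\item $N_{b_0}^\circ$ is connected, and
\item $b_0$ has a product neighbourhood such that $H_1(O)\to H_1(N_b)$ is surjective for all $b\in W\setminus\Delta$.
\end{itemize}
Points outside $\Delta$ are mild. We prove the following result.

\begin{thm}\label{thm:local}
Let $\pi$ be a smooth or conical coassociative fibration with isolated singularities.
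\begin{itemize}
\item[\emph{(a)}] The discriminant $\Delta$ has Hausdorff dimension at most $1$.
\item[\emph{(b)}] There is a closed set $\Delta_0\subset\Delta$ with $\cH^1(\Delta_0)=0$ such that every point of $B\setminus\Delta_0$ is mild.
\end{itemize}
\end{thm}

We treat the smooth case in \S\ref{sub:ranktwo}--\S\ref{sub:rankone} and the conical case in \S\ref{sub:conical}.

\subsection{Critical points of rank two}\label{sub:ranktwo}

\begin{lem}\label{lem:ranktwo}
If $\pi$ is smooth, then $\d\pi$ has rank at most $1$ at every point of $C$.
\end{lem}

\begin{proof}
First note that $C$ has empty interior. Otherwise $\pi$ would have constant rank on some open subset of $C$, and a fibre would meet $C$ in an infinite set.

Suppose that $\d\pi$ has rank $2$ at $p$. Choose coordinates on $B$ so that $\d\pi_1$ and $\d\pi_2$ are independent near $p$. Then
\[
V=\langle\nabla\pi_1,\ \nabla\pi_2,\ \nabla\pi_1\times\nabla\pi_2\rangle^\perp
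\]
is a smooth distribution of rank $4$ near $p$. At a regular point, $\nabla\pi_1$ and $\nabla\pi_2$ are normal to the fibre. By \eqref{eq:cross} so is their cross product, and therefore $V=\ker\d\pi$ there.

Since regular points are dense, $V$ is integrable and $\d\pi$ vanishes on $V$ throughout a neighbourhood of $p$. In a foliation chart for $V$, the map $\pi$ therefore depends only on the transverse coordinates. The whole plaque through $p$ then consists of critical points in a single fibre, which is a contradiction.
\end{proof}

We now use Federer's form of Sard's theorem \cite[3.4.3]{Fed}: for a $C^k$ map on an $m$-manifold, the image of the set where the rank is at most $j<m$ has zero $\cH^{j+(m-j)/k}$ measure.

Taking $j=1$ and $k\to\infty$, Lemma~\ref{lem:ranktwo} gives Theorem~\ref{thm:local}(a). Let $\Delta_0$ be the image of the compact set where $\d\pi=0$. Taking $j=0$ and $k=7$ gives $\cH^1(\Delta_0)=0$.

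\subsection{Critical points of rank one}\label{sub:rankone}

Let $b_0\in\Delta\setminus\Delta_0$, so that all the critical points in $N_{b_0}$ have rank one.

\begin{lem}\label{lem:stein}
If $(U,W,O)$ is a product neighbourhood of $b_0$ with $\epsilon$ small, and $b\in W\setminus\Delta$, then $N_b$ is obtained from $O$ by attaching handles of index at least $2$.
\end{lem}

\begin{proof}
Let $p\in C\cap N_{b_0}$. Choose a coordinate function $f$ of $\pi$ with $\d f(p)\neq 0$. Near $p$ define
\[
n=\nabla f/|\nabla f|,\qquad Jv=n\times v.
\]
The endomorphism $J$ is smooth, \emph{including at the critical points of $\pi$}, and it is an orthogonal complex structure on $n^\perp$. The vector $n$ is normal to every fibre. So by \eqref{eq:cross}, $J$ restricts to an almost complex structure on the smooth fibres near $p$.

Let $u$ be the squared distance from $p$ and let $\xi=-\d u\circ J$. For $v\in n^\perp$ we have
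\[
\d\xi(v,Jv)=\Hess u(v,v)+\Hess u(Jv,Jv)+O(|\d u|)|v|^2=\big(4+O(\sqrt u)\big)|v|^2 .
\]
This is positive for $v\neq0$ on the ball $\{u\leq\epsilon^2\}$ if $\epsilon$ is small.

Let $X=N_b\cap\{u\leq\epsilon^2\}$. Since $J$ preserves $TX$, we have $\xi|_X=-\d(u|_X)\circ J$. Perturb $u|_X$ in the interior of $X$ to a Morse function $u'$, by an amount so small in $C^2$ that $-\d(\d u'\circ J)$ is still positive on complex lines. At a critical point of $u'$, this says that
\[
\Hess u'(v,v)+\Hess u'(Jv,Jv)>0\quad\text{for all non-zero $v\in TX$}.
\]
Every 3-dimensional subspace of a tangent space to $X$ contains a complex line, so the index is at most $2$. Using the Morse function $-u'$, we see that $X$ is built from a collar of $\partial X$ with handles of index at least $2$.
\end{proof}

Attaching handles of index at least $2$ does not change the number of components, and induces a surjection on $H_1$. Since $N_b$ is connected, Lemma~\ref{lem:stein} shows that $O$ is connected and that $H_1(O)\to H_1(N_b)$ is onto. As $\epsilon\to0$ the sets $O$ exhaust $N_{b_0}^\circ$, so $N_{b_0}^\circ$ is connected. Thus $b_0$ is mild, which proves Theorem~\ref{thm:local} in the smooth case.

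\subsection{Conical singularities}\label{sub:conical}

Now let $\pi$ be conical. Part (a) is part of the definition, and we take $\Delta_0$ to be the set of vertices. Let $b_0$ be an interior point of an edge. Since $N_{b_0}$ and the links are connected, $N_{b_0}^\circ$ is connected.

Let $v\neq0$ be tangent to $\Delta$ at $b_0$. Then $\omega_v$ is a bounded closed self-dual form on $N_{b_0}^\circ$. Near a singular point, the metric is uniformly equivalent to a cone metric with radius function $r$. Integrating radially from $r=0$ gives $\omega_v=\d\eta$ with $|\eta|=O(r)$.

Cutting off $\eta$ at a small radius, we obtain a closed compactly supported 2-form $w$ on $N_{b_0}^\circ$. It differs from $\omega_v$ by a uniformly bounded form supported on a set of small volume. Since $\int\omega_v\w\omega_v>0$, we may assume that $\int w\w w>0$.

Choose a product neighbourhood such that $w$ is supported in the interior of $O$, and let $b\in W\setminus\Delta$. Extending $w$ by zero gives a class $[w]\in H^2(N_b)$ of positive square. If $\theta\in H^1(N_b)$ vanishes on $O$, then $\theta\cup[w]=0$.

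If $N_b$ is a K3 surface then $\theta=0$ trivially. If $N_b$ is a torus then $[w]$ is a non-degenerate element of $\Lambda^2H^1(N_b)$, and again $\theta=0$. By Theorem~\ref{thm:hyper}, $H^1(N_b)\to H^1(O)$ is therefore injective, and $b_0$ is mild. This completes the proof of Theorem~\ref{thm:local}.

\section{The topology of the fibration}\label{sec:topology}

In this section we pass from the local results of \S\ref{sec:singular} to global ones. Specifically, we prove the following.

\begin{thm}\label{thm:main}
Let $M$ be a compact 7-manifold with finite fundamental group and a closed $\GG_2$-structure. Let $\pi:M\to B$ be a smooth or conical coassociative fibration with isolated singularities, and let $N$ be a smooth fibre.
\begin{itemize}
\item[\emph{(a)}] The fibre $N$ is diffeomorphic to a K3 surface.
\item[\emph{(b)}] The restriction map $H^2(M)\to H^2(N)$ is injective.
\item[\emph{(c)}] The intersection form of $N$ is negative semidefinite on the image, and its null space there has dimension at most $2$.
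\end{itemize}
In particular $b^2(M)\leq 19$.
\end{thm}

\begin{cor}\label{cor:main}
No compact manifold with holonomy $\GG_2$ has a smooth or conical fibration by coassociative tori with isolated singularities. If $b^2\geq20$, it has no smooth or conical coassociative fibration with isolated singularities for any closed $\GG_2$-structure, and in particular no coassociative Kovalev--Lefschetz fibration.
\end{cor}

The corollary follows because holonomy $\GG_2$ implies that $\pi_1(M)$ is finite \cite[\S10.2]{J00}. Joyce's examples \cite[Chapter 12]{J00} have $b^2$ as large as $28$.

\subsection{The base}\label{sub:base}

Since the fibres are connected, $\pi_1(M)\to\pi_1(B)$ is onto. The universal cover of $B$ is therefore compact, so it is $S^3$ by the Poincar\'e conjecture. Pull the fibration back to this cover. The fibres are unchanged, and $M$ is replaced by a connected finite cover, into whose cohomology $H^2(M)$ injects. So we may assume that $B=S^3$. We have $H_1(M)=0$.

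Let $\Delta_0$ be as in Theorem~\ref{thm:local}, and set
\[
B^\circ=B\setminus\Delta,\qquad B'=B\setminus\Delta_0,\qquad M'=\pi^{-1}(B')\setminus C.
\]
We use some standard dimension theory \cite{HW}. The topological dimensions satisfy $\dim\Delta\leq1$ and $\dim\Delta_0\leq0$. In particular $\Delta$ does not separate any connected open subset of $B$.

\begin{lem}\label{lem:base}
\begin{itemize}
\item[\emph{(a)}] The manifold $B'$ is simply connected.
\item[\emph{(b)}] We have $H_1(M')=0$, and $H_2(M')\to H_2(M)$ is onto.
\item[\emph{(c)}] The space $H_2(B')$ is spanned by classes $\pi_*z$, where $z\in H_2(M')$ maps to zero in $H_2(M)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A smooth loop in $B'$ bounds a smooth disc $D$ in $\R^3=S^3\setminus\{\mathrm{pt}\}$, where the point is chosen off $\Delta_0$ and the loop. Since $\cH^1(\Delta_0)=0$, the set of differences $\Delta_0-D$ has zero volume. So arbitrarily small translates of $D$ avoid $\Delta_0$.

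(b) For a map of compact metric spaces, the dimension of the domain is at most the dimension of the target plus the largest dimension of a fibre. Hence $\dim C\leq1$ and $\dim\pi^{-1}(\Delta_0)\leq4$. The compact set $Z=M\setminus M'$ therefore has dimension at most $4$. By duality, $H_k(M,M')\cong\check H^{7-k}(Z)=0$ for $k\leq2$.

(c) The group $H_3(B,B')\cong\check H^0(\Delta_0)$ surjects onto $H_2(B')$. As $\Delta_0$ is compact and totally disconnected, this group is spanned by the characteristic functions of arbitrarily small open and closed subsets of $\Delta_0$. So $H_2(B')$ is spanned by cycles lying in sets $W\setminus\Delta_0$, with $W$ a ball as in Lemma~\ref{lem:regular}. The section over $W$ lifts such a cycle to $M'$, and the lift bounds in $M$ because $W$ is contractible.
\end{proof}

\subsection{The homology of the fibres}

The map $\pi:M'\to B'$ is a submersion with oriented fibres $N_b^\circ$, although it is not proper. We use its Leray spectral sequence with compact supports \cite{Bre}:
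\begin{equation}\label{eq:leray}
E_2^{p,q}=H^p_c(B';\mathcal F^q)\ \Longrightarrow\ H_c^{p+q}(M')\cong H_{7-p-q}(M'),\qquad \mathcal F^q=R^q\pi_!\R .
\end{equation}
The stalk of $\mathcal F^q$ at $b$ is $H^q_c(N_b^\circ)\cong H_{4-q}(N_b^\circ)$. We need two facts about this spectral sequence.

\emph{The top row.} Every point of $B'$ is mild, so the fibres $N_b^\circ$ are connected and $\mathcal F^4$ is the constant sheaf $\R$. Thus $E_2^{p,4}\cong H_{3-p}(B')$, and the edge map is $\pi_*$. By Lemma~\ref{lem:base}(c) the edge map onto $E_2^{1,4}$ is surjective, so $\d_2$ vanishes on $E_2^{1,4}$.

\emph{The last column.} Since $\dim\Delta\leq1$, any sheaf on $\Delta\cap B'$ has $H^p_c=0$ for $p\geq2$. Hence
\begin{equation}\label{eq:coinv}
E_2^{3,q}\cong H^3_c(B^\circ;\mathcal F^q)\cong H_{4-q}(N)_{\pi_1(B^\circ)},
\end{equation}
the space of coinvariants of the monodromy. By naturality under restriction to a ball in $B^\circ$, the subspace $E_\infty^{3,q}$ of $H_{4-q}(M')$ is the image of $H_{4-q}(N)$.

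\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Consider the local system $H_1(N_b)$ on $B^\circ$. Each $b_0\in B'$ is mild, so over $W\setminus\Delta$ this local system is a quotient of the constant system $H_1(O)$. It is therefore trivial over $W\setminus\Delta$. Since $\Delta$ does not separate any ball, the local system extends to a local system on $B'$. By Lemma~\ref{lem:base}(a) its monodromy is trivial.

By \eqref{eq:coinv} we obtain $E_2^{3,3}\cong H_1(N)$. The only differential which could affect this group comes from $E_2^{1,4}$, and it vanishes. So $H_1(N)$ injects into $H_1(M')$, which is zero by Lemma~\ref{lem:base}(b). Thus $b^1(N)=0$, and $N$ is a K3 surface by Theorem~\ref{thm:hyper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By (a), the sheaf $\mathcal F^3$ is supported on $\Delta$, so $E_2^{2,3}=0$. The part of \eqref{eq:leray} in total degree $5$ now gives an exact sequence
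\[
H_2(N)\longrightarrow H_2(M')\stackrel{\pi_*}{\longrightarrow}H_2(B').
\]
By Lemma~\ref{lem:base}(c), the space $H_2(M')$ is spanned by the image of $H_2(N)$ together with classes which vanish in $M$. By Lemma~\ref{lem:base}(b), the map $H_2(N)\to H_2(M)$ is onto. Its dual is therefore injective.
\end{proof}

\subsection{A Hodge index theorem}\label{sub:hodge}

Fix a Riemannian metric on $B$.

\begin{lem}\label{lem:oneform}
For each $\alpha\in H^2(M)$ there is a smooth closed 1-form $\beta_\alpha$ on all of $B$ such that
\begin{equation}\label{eq:beta}
\beta_\alpha(v)=\int_{N_b}\alpha\w\omega_v\qquad\text{for $b\in B^\circ$ and $v\in T_bB$}.
\end{equation}
Moreover, there is a constant $c>0$ such that $\|\omega_v\|_{L^2(N_b)}\geq c|v|$ for all such $b$ and $v$.
\end{lem}

\begin{proof}
Let $(U,W,O)$ be a product neighbourhood of any point of $B$. Since $U$ is a disjoint union of balls, $\alpha$ has a closed representative $a$ which vanishes near $U$. By \eqref{eq:product}, we may integrate the closed 5-form $a\w\varphi$ over the fibres of $O\times W\to W$. This gives a smooth closed 1-form on $W$.

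As $\varphi$ vanishes on the fibres, this 1-form is given by \eqref{eq:beta} on $W\setminus\Delta$. The right hand side of \eqref{eq:beta} does not depend on any choices, because $\omega_v$ is closed. Since $B^\circ$ is dense, the locally defined forms agree on overlaps.

For the lower bound, take $O$ with non-empty interior, as in Lemma~\ref{lem:regular}. Integrating $|\omega_v|^2$ over $O$ alone gives a uniform bound near each point of $B$, and $B$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that $\int_N\alpha^2=\kappa^2$ with $\kappa>0$. Since $B^\circ$ is connected, the same holds on every smooth fibre $N_b$. Let $\alpha^+$ be the self-dual harmonic part of $\alpha|_{N_b}$, so that $\|\alpha^+\|_{L^2}\geq\kappa$. There is a non-zero $v\in T_bB$ with $\omega_v=\alpha^+$, and then
\[
\beta_\alpha(v)=\|\alpha^+\|_{L^2}^2\geq\kappa\|\omega_v\|_{L^2}\geq\kappa c|v| .
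\]
Hence $|\beta_\alpha|\geq\kappa c$ on $B^\circ$, and by continuity on all of $B$. But a closed 1-form on $S^3$ is exact, so it has a zero. This contradiction shows that the image of $H^2(M)$ is negative semidefinite.

Now suppose that $\alpha_1,\alpha_2,\alpha_3$ restrict to a basis of a totally isotropic subspace of $H^2(N)$. The same then holds on every smooth fibre. A non-zero isotropic class has non-zero self-dual part, so by \eqref{eq:beta} the forms $\beta_{\alpha_i}$ are linearly independent at each point of $B^\circ$. Their wedge product is thus an exact 3-form on $B$ which has no zeros on the connected dense set $B^\circ$. This contradicts Stokes' theorem.

Finally, a negative semidefinite subspace of $H^2(N)\cong\R^{3,19}$ meets $H^+(N)$ trivially. So it has dimension at most $19$.
\end{proof}

\section{A $\GG_2$ manifold without torus fibrations}\label{sec:kummer}

In this section we construct an example for which the obstructions are stronger. Specifically, we prove the following result.

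\begin{thm}\label{thm:example}
There is a compact simply connected 7-manifold $M$, with $b^2(M)=7$ and $b^3(M)=14$, which has the following properties.
\begin{itemize}
\item[\emph{(a)}] No closed $\GG_2$-structure on $M$ admits a smooth or conical coassociative fibration with isolated singularities.
\item[\emph{(b)}] For each $\epsilon\in(0,1)$ there are an open set $\Omega\subset M$ and a non-empty open set of torsion-free $\GG_2$-structures on $M$, with holonomy $\GG_2$, for which $\Vol(\Omega)<\epsilon\Vol(M)$ and every compact immersed coassociative $N$ satisfies
\begin{equation}\label{eq:volume}
(1-\epsilon)\Vol(N\setminus\Omega)\ \leq\ -\frac{\chi(N)+3\sigma(N)}{48}\ \leq\ (1+\epsilon)\Vol(N\setminus\Omega).
\end{equation}
\end{itemize}
\end{thm}

By \eqref{eq:volume}, every coassociative torus lies in the closure of $\Omega$, which we will see also has small volume. So these metrics have no fibration whose generic fibre is a coassociative torus. This holds even in the weak sense of \cite{KL}, where fibres may intersect and have arbitrary singularities, and even if only most of the volume is to be fibred.

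\subsection{The orbifold}

Index the coordinates on $T^7=\R^7/\Z^7$ by $\Z_7$. The sets $\ell_i=\{i+1,i+2,i+4\}$ are the lines of the Fano plane, and we let $Q_i=\{i,i+3,i+5,i+6\}$ be their complements. The flat $\GG_2$-structure is
\[
\varphi_0=\sum_{i\in\Z_7}\d x_{i+1}\w\d x_{i+2}\w\d x_{i+4},\qquad\psi_0=\sum_{i\in\Z_7}\nu_i,
\]
where $\nu_i$ is the volume form of the coassociative coordinate plane indexed by $Q_i$.

Let $\rho_i$ change the signs of the coordinates in $Q_i$. Each line meets $Q_i$ in an even number of points, so $\rho_i$ preserves $\varphi_0$. Let $\Gamma$ be the group generated by the seven commuting involutions
\[
\gamma_i(x)=\rho_ix+\tfrac12(e_i+e_{i+5}),\qquad i\in\Z_7 .
\]
The construction is symmetric under cyclic shifts of the indices. Table~\ref{table:group} lists the elements that we need.

\begin{table}[h]
\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccccccc|}
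\hline
$\gamma_0$ & $\frac12-x_0$ & $x_1$ & $x_2$ & $-x_3$ & $x_4$ & $\frac12-x_5$ & $-x_6$\\
$\gamma_1$ & $-x_0$ & $\frac12-x_1$ & $x_2$ & $x_3$ & $-x_4$ & $x_5$ & $\frac12-x_6$\\
$\gamma_2$ & $\frac12-x_0$ & $-x_1$ & $\frac12-x_2$ & $x_3$ & $x_4$ & $-x_5$ & $x_6$\\
$\gamma_3$ & $x_0$ & $\frac12-x_1$ & $-x_2$ & $\frac12-x_3$ & $x_4$ & $x_5$ & $-x_6$\\
\hline
$\tau=\gamma_6\gamma_1\gamma_2$ & $\frac12+x_0$ & $\frac12+x_1$ & $\frac12+x_2$ & $x_3$ & $\frac12+x_4$ & $x_5$ & $x_6$\\
$\delta=\gamma_4\tau$ & $\frac12-x_0$ & $\frac12+x_1$ & $-x_2$ & $-x_3$ & $-x_4$ & $x_5$ & $x_6$\\
\hline
\end{tabular}}
\end{center}
\caption{The image of $(x_0,\ldots,x_6)$ under some elements of $\Gamma$.}\label{table:group}
\end{table}

\begin{lem}\label{lem:orbifold}
We have $\Gamma\cong\Z_2^6$, and the only relation among the commuting involutions $\gamma_i$ is $\gamma_0\cdots\gamma_6=1$. The singular set of $T^7/\Gamma$ has seven components, one for each $\gamma_i$. A neighbourhood of each is modelled on
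\begin{equation}\label{eq:model}
\big(T^3\times\R^4/\{\pm1\}\big)/\langle\delta\rangle,
\end{equation}
where $\delta$ acts freely on $T^3$.
\end{lem}

\begin{proof}
The only relation modulo $2$ among the vectors $e_i+e_{i+5}$ is that their sum vanishes. Also $\rho_0\cdots\rho_6=1$, as each index lies in four of the $Q_i$. This gives the first statement.

The linear parts of the elements of $\Gamma$ are $1$ and the $\rho_i$. So the translation subgroup has order $8$, and its non-trivial elements are the seven cyclic shifts of $\tau$. The set $\{3,5,6\}$ of coordinates fixed by $\tau$ is not a line. Hence each non-trivial translation moves a coordinate in every $\ell_i$. It follows that the $\gamma_i$ are the only non-trivial elements of $\Gamma$ with fixed points.

The fixed set of $\gamma_0$ is disjoint from those of $\gamma_1,\gamma_2,\gamma_3$, as one sees from the coordinates $x_0,x_5,x_3$ respectively. By cyclic symmetry, all seven fixed sets are disjoint.

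The fixed set of $\gamma_0$ consists of sixteen 3-tori, labelled by $x_0,x_5\in\{\frac14,\frac34\}$ and $x_3,x_6\in\{0,\frac12\}$. The eight translations permute them freely, and each changes an even number of the labels $x_3,x_5,x_6$. The element $\gamma_1$ changes exactly one of these three labels. So $\Gamma$ permutes the sixteen tori transitively. The stabilizer of each has order $4$, and by Table~\ref{table:group} it is $\langle\gamma_0,\delta\rangle$.
\end{proof}

\subsection{The resolution}

In the model \eqref{eq:model} for $\gamma_0$, the element $\delta$ preserves the vector $\partial/\partial x_1$. It is therefore unitary for the corresponding complex structure on $\R^4$. It lifts to the Eguchi--Hanson space $Y$ obtained by blowing up $\R^4/\{\pm1\}$ in this complex structure, and it preserves the product $\GG_2$-structure on $T^3\times Y$.

Replacing \eqref{eq:model} by $(T^3\times Y)/\langle\delta\rangle$ for each of the seven components gives a compact manifold $M$, with a blow-down map $q:M\to T^7/\Gamma$.

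The lifts of the $\gamma_i$ to $\R^7$ which have fixed points generate the whole preimage of $\Gamma$, including $\Z^7$. So $T^7/\Gamma$ is simply connected, and hence so is $M$. The orbifold has $b^2=0$ and $b^3=7$. Each singular component $T^3/\langle\delta\rangle$ has $b^1=1$, and $\delta$ acts trivially on $H^2(Y)$. So each component adds $1$ to both $b^2$ and $b^3$, giving $(b^2,b^3)=(7,14)$.

By Joyce's theorem \cite{J96}, \cite[\S11.6]{J00}, for small $t>0$ there is a torsion-free $\GG_2$-structure $\varphi_t$ on $M$. It differs by $O(t^{1/2})$ in $C^0$ from the structure obtained by gluing in $Y$ at scale $t$. Its holonomy is $\GG_2$, since $M$ is simply connected.

The difference is $\d\eta_t$, where $\eta_t$ solves a quasilinear elliptic equation with coefficients determined by the glued structure. By interior regularity, $\varphi_t\to\varphi_0$ smoothly on compact subsets of the smooth part of $T^7/\Gamma$.

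Let $Z_i\cong(T^3\times S^2)/\Z_2$ be the exceptional set over the $i$th singular component, and let $E_i\in H^2(M;\Z)$ be its Poincar\'e dual. The $E_i$ form a basis of $H^2(M)$, and $E_iE_j=0$ for $i\neq j$.

\begin{lem}\label{lem:classes}
In $H^4(M)$ we have
\begin{equation}\label{eq:classes}
p_1(M)=\tfrac32\sum_iE_i^2=-96\,q^*[\psi_0].
\end{equation}
Moreover, $E_i+E_j$ is divisible by $2$ in $H^2(M;\Z)$ for all $i\neq j$.
\end{lem}

\begin{proof}
Let $\mu_i\in H^4(M)$ be represented by a compactly supported $\delta$-invariant 4-form on $Y$ of integral $1$, pulled back to the $i$th copy of $(T^3\times Y)/\langle\delta\rangle$. We may take this form to be supported away from $Z_i$. Its lift to $T^7$ then has integral $2$ over the normal $\R^4$ of each of sixteen parallel tori. Thus $\mu_i=32\,q^*[\nu_i]$.

The exceptional sphere in $Y$ has self-intersection $-2$, so $E_i^2=-2\mu_i$. Now give $M$ a metric which is flat away from the exceptional sets and locally a product with $Y$ near them. Its Pontryagin form is pulled back from $Y$, where it has integral $\frac1{16}p_1(K3)=-3$. So $p_1(M)=-3\sum\mu_i$, which gives \eqref{eq:classes}.

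By Lemma~\ref{lem:orbifold}, there is a homomorphism $\Gamma\to\Z_2$ which is non-trivial on $\gamma_i$ and $\gamma_j$ and trivial on the other five generators. It defines a double cover of $M\setminus\bigcup_kZ_k$. A meridian of $Z_k$ corresponds to $\gamma_k$, so this cover is branched exactly along $Z_i\cup Z_j$. Hence $E_i+E_j$ vanishes modulo $2$.
\end{proof}

\subsection{Fibrations with isolated singularities}

\begin{proof}[Proof of Theorem~\ref{thm:example}(a)]
Suppose that such a fibration exists. By Theorem~\ref{thm:main}, a smooth fibre $N$ is a K3 surface, and the integers $m_i=E_i^2[N]$ satisfy $m_i\leq0$. By \eqref{eq:p1} we have $p_1(M)[N]=-48$. So \eqref{eq:classes} gives
\[
m_0+\cdots+m_6=-32 .
\]
The intersection form of $N$ is even, and $E_i+E_j$ is divisible by $2$. Hence $m_i+m_j\equiv0\pmod 8$ for $i\neq j$. All the $m_i$ are therefore congruent modulo $8$, and since their sum is $-32$ they are all divisible by $8$.

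It follows that at most four of the $m_i$ are non-zero. So three of the $E_i$ restrict to classes in $H^2(N)$ which are isotropic and mutually orthogonal. These classes are linearly independent by Theorem~\ref{thm:main}(b), which contradicts Theorem~\ref{thm:main}(c).
\end{proof}

\subsection{The volume of coassociatives}

If $M$ were flat, \eqref{eq:p1} and \eqref{eq:classes} would give \eqref{eq:volume} at once, since $\psi_0$ would calibrate $N$. The difficulty is that $N$ may have arbitrarily large volume near the exceptional set, and our estimates must not depend on this volume.

Let $r$ be the distance to the singular set in $T^7/\Gamma$. Fix $R>0$ so that $\{r\leq R\}$ is a disjoint union of seven tubular neighbourhoods, and let $0<s<R/8$. For small $t$ we regard $\{r\geq s\}$ as a subset of $M$, on which $q$ is the identity. Below, $K$ denotes constants independent of $s$, $t$ and $N$.

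\begin{lem}\label{lem:mass}
Let $g$ be a metric on $M$ which is sufficiently close in $C^1$ to the flat metric on $\{r\geq s\}$. Then every compact immersed minimal 4-fold $N$ satisfies
\[
\Vol\big(N\cap\{2s\leq r\leq4s\}\big)\leq Ks^{1/2}\Vol\big(N\cap\{R/2\leq r\leq R\}\big).
\]
\end{lem}

\begin{proof}
In the flat metric, $\Hess(r^2/2)$ is the orthogonal projection onto the normal $\R^4$. Its kernel has dimension $3$, so its trace on any 4-plane is at least $1$. We may therefore assume that, for $g$ and on $\{s\leq r\leq R\}$, this trace is between $0.9$ and $5$ and that $|\nabla r|^2\leq1.1$.

Let $\zeta_1(r)$ be non-decreasing, equal to $0$ near $r\leq s$ and to $1$ for $r\geq2s$. Let $\zeta_2(r)\geq 0$ be a fixed function, equal to $1$ for $r\leq R/2$ and to $0$ for $r\geq R$. Set
\[
h=\zeta_1\zeta_2\,r^{-1/2},\qquad X=h\,\nabla(r^2/2).
\]
The vector field $X$ extends by zero to $M$, and
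\[
\operatorname{div}_NX=h\,\tr_{TN}\Hess(r^2/2)+rh'\,|\nabla^Nr|^2 .
\]
For $r\leq R/2$ we have $rh'\geq-h/2$, so $\operatorname{div}_NX\geq h/4\geq 0$ there. On $\{2s\leq r\leq4s\}$ this is at least $\frac18s^{-1/2}$. On $\{R/2\leq r\leq R\}$ we have $|\operatorname{div}_NX|\leq K$. Since $N$ is minimal, $\int_N\operatorname{div}_NX=0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(b)]
The form $\psi_0$ restricts to zero on the 3-dimensional singular set. So radial integration on $\{r\leq R\}$ gives a primitive $\xi$ of $\psi_0$ with $|\xi|\leq Kr$. Let $\zeta$ be a fixed cut-off function, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$, and define
\[
\Psi=\psi_0-\d\big(\zeta(r/s)\,\xi\big).
\]
This closed form vanishes for $r\leq2s$, equals $\psi_0$ for $r\geq4s$, and satisfies $|\Psi|\leq K$. It extends by zero to $M$, where it represents $q^*[\psi_0]$. By \eqref{eq:p1} and \eqref{eq:classes}, every compact immersed coassociative $N$ satisfies
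\begin{equation}\label{eq:topvol}
-\frac{\chi(N)+3\sigma(N)}{48}=\int_N\Psi .
\end{equation}

Let $\Omega$ be the complement in $M$ of $\{r\geq4s\}$. Let $\varphi$ be any torsion-free $\GG_2$-structure on $M$ which is sufficiently close in $C^1$ to $\varphi_0$ on $\{r\geq s\}$. Its 4-form calibrates $N$ and is close to $\psi_0$ there, so
\[
\Big|\int_{N\setminus\Omega}\Psi-\Vol(N\setminus\Omega)\Big|\leq\frac\epsilon2\Vol(N\setminus\Omega).
\]
Since $N$ is minimal, Lemma~\ref{lem:mass} gives
\[
\Big|\int_{N\cap\Omega}\Psi\Big|\leq K\Vol\big(N\cap\{2s\leq r\leq4s\}\big)\leq Ks^{1/2}\Vol(N\setminus\Omega).
\]
If $Ks^{1/2}\leq\epsilon/2$, these two estimates and \eqref{eq:topvol} give \eqref{eq:volume}.

For the structure $\varphi_t$, the closure of $\Omega$ has volume at most $Ks^4+o(1)$ as $t\to0$, while $\Vol(M)\to\frac1{64}$. So we first choose $s$ small and then choose $t$ small. All the conditions that we have used then hold for $\varphi_t$, and they are open in the $C^1$ topology.
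\end{proof}

\end{document}
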